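# THE RATE AT WHICH MASS SUPPRESSES NEGATIVE ENERGY DENSITY IN FLAT SPACETIME

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ford and Roman showed that the time-averaged energy density of a free scalar field obeys a lower bound which tightens as the mass $m$ increases. Fewster and Eveson strengthened this bound and extended it to general sampling functions. The goal of this paper is to find the true rate at which mass suppresses negative energy. We derive a new, explicit quantum inequality for any bounded sampling function, in four and two-dimensional Minkowski spacetime. Under a mild regularity condition, we prove that it is optimal up to a power of the mass, a logarithmic factor, and a fixed shift of the mass. For Gaussian sampling of width $t_0$, the optimal bound decays as $\exp[-4\pi m^2t_0^2/(\pi+4)]$, whereas the Fewster–Eveson bound decays as $\exp(-m^2t_0^2)$. We also find the exact rates for Lorentzian sampling and for a family of compactly supported functions. In each case the exponent is strictly larger than the known one. The same results hold for the Proca field.

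## 1. Introduction

The energy density of a quantum field cannot be non-negative in every state [1]. Its time averages are, however, limited by "quantum inequalities" (QI's), which originate in the work of Ford [2]. Let $f\ge0$ be a sampling function with unit integral and characteristic width $t_0$. Along an inertial worldline, define

$$\hat\rho=\int_{-\infty}^\infty f(t)\,\langle T_{00}\rangle\,dt ,\qquad Q(m)=-\inf_{\rm states}\hat\rho .$$

Thus $\hat\rho\ge-Q(m)$ is the best possible QI for a field of mass $m$.

For the free scalar field in four dimensions and the Lorentzian $f=t_0/[\pi(t^2+t_0^2)]$, Ford and Roman [3] proved that

$$\hat\rho\ge-\int_m^\infty\sigma(\omega)e^{-2\omega t_0}d\omega\equiv-\frac{3\,G(y)}{32\pi^2t_0^4},\qquad y=2mt_0, \tag{1}$$

where $\sigma(\omega)=\omega^2\sqrt{\omega^2-m^2}/4\pi^2$. They obtained similar bounds in two dimensions and for the electromagnetic field. Fewster and Eveson [4] (see also [5]) proved that, for $f=g^2$,

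$$\hat\rho\ge-\frac1\pi\int_0^\infty d\nu\int_m^\infty d\omega\,\sigma(\omega)\,\Big|\int g(t)e^{i(\nu+\omega)t}dt\Big|^2 . \tag{2}$$

Fewster and Pfenning [6] extended this result to the Proca field.

Optimal bounds have been found for the two-dimensional massless scalar field [7] and for two-dimensional conformal theories [8]. There are also numerical estimates for massless fields in four dimensions [9]. For massive fields, Eq. (2) and its consequences remain, to our knowledge, the strongest published bounds (see, for example, the introduction of Ref. [11]). Eveson and Fewster [10] studied their mass dependence, and raised the possibility that Eq. (2) loses sharpness as the mass grows.

We show that, for standard sampling functions, Eq. (2) has the wrong exponent at large mass, and we find the right one. Our main result is the QI given in Eq. (17), together with the proof, in Eq. (24), that its decay with mass is optimal for every regular sampling function. For the Gaussian $f=e^{-t^2/t_0^2}/(\sqrt\pi\,t_0)$, it leads to

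$$\ln\big[t_0^d\,Q(m)\big]=-\kappa\,m^2t_0^2+O(\ln mt_0),\qquad \kappa=\frac{4\pi}{\pi+4}\approx1.76, \tag{3}$$

in spacetime dimension $d=2$ or $4$. The table gives the leading behavior of minus the logarithm of each bound as $mt_0\to\infty$.

| Sampling function | Eq. (2), $g=\sqrt f$ | This paper (optimal) |
|---|---|---|
| Lorentzian | $2mt_0$ | $4mt_0$ |
| Gaussian | $m^2t_0^2$ | $\kappa\,m^2t_0^2$ |
| $e^{-t_0/t-t_0/(\tau-t)}$ on $(0,\tau)$ | $2\sqrt{mt_0}$ | $\approx2.96\sqrt{mt_0}$ |

One might try to strengthen Eq. (2) by writing $f$ as a sum of several squares, for instance by using a complex $g$. We prove that for the Gaussian no such choice gives an exponent larger than $1.26\,m^2t_0^2$.

The proof uses several known tools. QI's were treated as lower bounds on quadratic Hamiltonians by Flanagan [7] and Helfer [12]. The lemmas of Appendix A are close in spirit to the second-order bound on such Hamiltonians in Ref. [13], and to the harmonic-mean estimates for hypothesis testing in Ref. [14]. The use of an outer function to measure the coupling between positive and negative frequencies comes from prediction theory [15]. Standard facts about bounded analytic functions may be found in Ref. [16].

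In Sec. 2 we derive the QI for the scalar field and prove its optimality. The rates are computed in Sec. 3, vector fields are treated in Sec. 4, and the results are discussed in Sec. 5. We set $\hbar=c=1$, and also $t_0=1$ unless it is displayed. The symbols $C$ and $p$ denote positive constants which may depend on $f$ and may change from line to line. They never depend on the mass or the state.

## 2. The Massive Scalar Field

### 2.1 The Bound in Four and Two Dimensions

In this subsection $f$ is any bounded, non-negative function with unit integral. On the worldline ${\bf x}=0$, the renormalized energy density is

$$T_{00}=\frac12\sum_i:\!\Phi_i^2\!:\,, \tag{4}$$

where the $\Phi_i$ are $\dot\phi$, $m\phi$ and the components of $\nabla\phi$. Their vacuum two-point functions have the form

$$\langle0|\Phi_i(t)\Phi_i(t')|0\rangle=\int_m^\infty\sigma_i(\omega)\,e^{-i\omega(t-t')}d\omega . \tag{5}$$

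With $k=\sqrt{\omega^2-m^2}$, the plane wave expansion gives

$$\sigma\equiv\frac12\sum_i\sigma_i=\frac{\omega^2k}{4\pi^2}\quad(d=4),\qquad\sigma=\frac{\omega^2}{2\pi k}\quad(d=2). \tag{6}$$

We work with states containing finitely many particles in finitely many modes. The momentum wavefunctions of the modes are taken to be smooth and compactly supported away from ${\bf k}=0$. These states form a core for every power of the Hamiltonian, and $T_{00}(t)$ is form-bounded by such a power, uniformly in $t$. Our bounds therefore extend to all Fock space states with finite energy moments, pure or mixed, and $Q(m)$ is the same for either class.

Fix one of the $\Phi_i$. A one-particle state $\psi$ has the mode function $u(t)=\langle\psi|\Phi_i(t)|0\rangle$. This belongs to the space ${\cal H}_m$ of square-integrable functions of the form

$$u(t)=\frac1{\sqrt{2\pi}}\int_m^\infty\tilde u(\omega)e^{i\omega t}d\omega .$$

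We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and define

$$a(u)=\int f|u|^2dt,\qquad b(u,v)=\int f\,uv\,dt . \tag{7}$$

By Lemma 1 of Appendix A, for every state there are orthonormal one-particle states whose mode functions $u_j$ satisfy

$$\int f\,\langle:\!\Phi_i^2\!:\rangle\,dt\ge-\sum_j\frac{|b(u_j,u_j)|^2}{a(u_j)} . \tag{8}$$

Our task is to bound the ratio $|b|^2/a$ by a quadratic form in $u$.

For $\lambda>0$ and ${\rm Im}\,z>0$, let

$$h_\lambda(z)=\exp\left[\frac1{2\pi i}\int\frac{\ln(1+f(t)/\lambda)}{t-z}\,dt\right]. \tag{9}$$

This function is bounded and analytic, with $|h_\lambda|\ge1$. On the real axis, $|h_\lambda|^2=1+f/\lambda$. Define $f_\lambda=f/h_\lambda^2$, and define $F_\lambda$ and $E_\lambda$ by

$$F_\lambda(\omega)=\frac1{2\pi}\int f_\lambda(t)e^{i\omega t}dt,\qquad\frac1{h_\lambda^*(t)}=1+\int_0^\infty E_\lambda(x)e^{-ixt}dx . \tag{10}$$

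Both are square-integrable, since $|f_\lambda|\le f$ and $|1/h_\lambda-1|\le|\ln h_\lambda|$. Neither depends on the mass.

Let $P$ be the orthogonal projection onto ${\cal H}_m$. On this space put $T=PfP$ and $R_\lambda=(T+\lambda)^{-1}$, so that $a(u)=(u,Tu)$. Multiplication by $h_\lambda^{\pm1}$ preserves ${\cal H}_m$, and multiplication by $h_\lambda^*$ preserves its orthogonal complement. Since $T+\lambda=\lambda Ph_\lambda^*h_\lambda P$, we obtain the Wiener–Hopf formula

$$u_\lambda\equiv\lambda R_\lambda u=\frac{v_\lambda}{h_\lambda},\qquad v_\lambda=P\big(u/h_\lambda^*\big). \tag{11}$$

As $\lambda\to\infty$, $u_\lambda\to u$. As $\lambda\to0$, $|b(u_\lambda,u_\lambda)|\le a(u_\lambda)\le\lambda\|u\|^2/4\to0$. Also $du_\lambda/d\lambda=TR_\lambda^2u$. Integrating the derivative of $b(u_\lambda,u_\lambda)$ therefore gives

$$b(u,u)=2\int_0^\infty d\lambda\int f_\lambda\,w_\lambda v_\lambda\,dt,\qquad w_\lambda=h_\lambda TR_\lambda^2u\in{\cal H}_m . \tag{12}$$

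Now $\|w_\lambda\|^2=\lambda^{-1}(u,T^2R_\lambda^3u)$, and $\int_0^\infty\lambda x^2(x+\lambda)^{-3}d\lambda=x/2$. The spectral theorem then yields

$$\int_0^\infty\lambda^2\|w_\lambda\|^2d\lambda=\frac12\,a(u). \tag{13}$$

For $\mu\ge m$ we have $\tilde v_\lambda(\mu)=\tilde u(\mu)+\int_\mu^\infty E_\lambda(\omega-\mu)\tilde u(\omega)d\omega$. Hence

$$\int f_\lambda w_\lambda v_\lambda\,dt=\int_m^\infty d\nu\,\tilde w_\lambda(\nu)\int_m^\infty d\omega\,K_\lambda(\nu,\omega)\,\tilde u(\omega), \tag{14}$$

where

$$K_\lambda(\nu,\omega)=F_\lambda(\nu+\omega)+\int_0^{\omega-m}E_\lambda(x)\,F_\lambda(\nu+\omega-x)\,dx . \tag{15}$$

Insert Eq. (14) into Eq. (12), and apply the Cauchy–Schwarz inequality in $\lambda$ and $\nu$. With Eq. (13), the result is

$$\frac{|b(u,u)|^2}{a(u)}\le2\int_0^\infty\frac{d\lambda}{\lambda^2}\int_m^\infty d\nu\,\Big|\int_m^\infty K_\lambda(\nu,\omega)\tilde u(\omega)d\omega\Big|^2 . \tag{16}$$

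By Eq. (5), the innermost integral is the overlap of $\psi$ with a one-particle vector of squared norm $2\pi\int\sigma_i|K_\lambda|^2d\omega$. We may therefore sum Eq. (16) over orthonormal states using Bessel's inequality. Substituting into Eq. (8) and summing over $i$, we obtain our QI:

$$\boxed{\ \hat\rho\ge-B(m),\qquad B(m)=4\pi\int_0^\infty\frac{d\lambda}{\lambda^2}\int_m^\infty d\nu\int_m^\infty d\omega\,\sigma(\omega)\,|K_\lambda(\nu,\omega)|^2 .\ } \tag{17}$$

The bound is computed from $f$ by the integrations in Eqs. (9), (10) and (15). It involves $F_\lambda$ only at frequencies above $2m$, the threshold for creating a pair.

### 2.2 Optimality

We now construct states with negative energy density. Take $\Phi_1=\partial_x\phi$, for which $\sigma_1=k^3/12\pi^2$ in four dimensions and $\sigma_1=k/2\pi$ in two. Consider the one-particle states created by time averages of $\Phi_1$. They are odd under $x\to-x$, so their mode functions for the other $\Phi_i$ vanish.

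Let $\mu>m$. Every $u$ with $\tilde u\in C_0^\infty(\mu,\infty)$ is the mode function of such a state. Since $\sigma_1$ is increasing, the squared norm of this state satisfies

$$n(u)=\int\frac{|\tilde u(\omega)|^2}{2\pi\sigma_1(\omega)}\,d\omega\le\frac{\|u\|^2}{2\pi\sigma_1(\mu)} . \tag{18}$$

Apply the second part of Lemma 1 to a single mode, and include the factor $1/2$ in Eq. (4). This gives

$$Q(m)\ge\frac\pi2\,\sigma_1(\mu)\,\frac{|b(u,u)|^2}{a(u)\,\|u\|^2}. \tag{19}$$

By continuity, Eq. (19) holds for all nonzero $u\in{\cal H}_\mu$.

Next apply Lemmas 1 and 2 to a finite-dimensional space of these modes, with $s=2\pi\sigma_1(\mu)\lambda$. In the notation of Lemma 2, they give $Q\ge\frac s2\|b\|^2_{a+sn}$. By Eq. (18),

$$a(u)+s\,n(u)\le a(u)+\lambda\|u\|^2=\lambda\|h_\lambda u\|^2 .$$

As a bilinear form in $h_\lambda u$, $b$ has the frequency kernel $F_\lambda(\nu+\omega)$. The functions $h_\lambda u$ are dense in ${\cal H}_\mu$. Letting the space of modes increase, we find

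$$Q(m)\ge\frac{\pi\sigma_1(\mu)}{\lambda}\int_{2\mu}^\infty(\omega-2\mu)\,|F_\lambda(\omega)|^2d\omega \tag{20}$$

for all $\lambda>0$ and $\mu>m$. Thus the same function $F_\lambda$ controls $Q$ from both sides.

To compare the two bounds, define

$$S(\lambda,\mu)=\frac1\lambda\int_{2\mu}^\infty|F_\lambda(\omega)|^2d\omega,\qquad\Sigma(m)=\sup_{\lambda>0,\ \mu\ge m}\mu^dS(\lambda,\mu). \tag{21}$$

Replace $\mu$ by $(m+\mu)/2$ in Eq. (20), and use $k\ge\omega-m$. It follows that

$$(\mu-m)^d\,S(\lambda,\mu)\le C\,Q(m). \tag{22}$$

For $\mu\ge m\ge2$ we have $\mu-m+1\ge\mu/m$. Equation (22) at mass $m-1$ therefore gives $\Sigma(m)\le Cm^dQ(m-1)$.

We call a bounded sampling function *regular* if it is $C^4$, if $f^{1-2\epsilon}$ is integrable for some $0<\epsilon<1/2$, and if

$$|f^{(j)}|\le C\,f\,(1+|\ln f|)^p,\qquad j=1,\dots,4 . \tag{23}$$

Here and below, $x(1+|\ln x|)^p$ is taken to be zero at $x=0$. No symmetry or analyticity is required. All of the functions in Sec. 3 are regular.

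For regular $f$, Lemma 3 of Appendix B bounds $B$ in terms of $\Sigma$. Combining it with our estimate of $\Sigma$, we conclude that, for all $m\ge2$,

$$\boxed{\ Q(m)\le B(m)\le C\,m^d\,Q(m-1)\,\big(1+|\ln Q(m-1)|\big)^p .\ } \tag{24}$$

No QI can therefore improve on Eq. (17) by more than these factors and a shift of the mass by $1/t_0$.

## 3. Particular Sampling Functions

### 3.1 The Lorentzian

For $f=1/[\pi(t^2+1)]$, put $s=\sqrt{1+1/(\pi\lambda)}$. Then

$$h_\lambda=\frac{t+is}{t+i},\qquad F_\lambda(\omega)=\frac{2e^{-\omega}}{\pi(1+s)^2}\quad(\omega>0),\qquad E_\lambda(x)=-(s-1)e^{-sx}.$$

Equation (15) becomes $K_\lambda=F_\lambda(\nu+m)\,e^{-s(\omega-m)}$. Changing variables from $\lambda$ to $s$ in Eq. (17), we get

$$B(m)=e^{-4m}\int_1^\infty\frac{16\,s\,ds}{(1+s)^4}\int_0^\infty\sigma(m+x)\,e^{-2sx}dx . \tag{25}$$

In four dimensions $\sigma$ is increasing, so the inner integral is at most $1/s$ times its value at $s=1$. Since $\int_1^\infty16(1+s)^{-4}ds=2/3$, we have

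$$\hat\rho\ge-\frac{e^{-y}\,G(y)}{16\pi^2t_0^4} \tag{26}$$

for all $m$ and $t_0$. This is the Ford–Roman bound, Eq. (1), multiplied by $\frac23e^{-2mt_0}$.

Equation (22), with $\lambda=1$ and $\mu=m+1$, gives $Q(m)\ge e^{-4m}/C$. The exponent in Eq. (25) is thus exact in both dimensions. By comparison, the transform of $\sqrt f$ is proportional to the modified Bessel function of order zero, so Eq. (2) decays only as $e^{-2m}$, up to a power of $m$.

### 3.2 The Gaussian

We need an estimate of $F_\lambda$ which is uniform in $\lambda$. In the rest of this section $z=x+iy$, and

$$dP_z(t)=\frac{y\,dt}{\pi[(t-x)^2+y^2]}$$

is the Poisson measure. It becomes $d\varphi/\pi$ under the substitution $t=x+y\tan\varphi$.

By Eq. (9), $\ln|h_\lambda(z)|^2=\int\ln(1+f/\lambda)\,dP_z$. Let $I$ be any interval with $P_z(I)=1/2$. For finite $I$, this means that $z$ lies on the semicircle with diameter $I$. Bound the integrand below by $\ln(f/\lambda)$ on $I$, and by zero elsewhere. We obtain a version of the two-constants theorem:

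$$\lambda^{-1/2}|h_\lambda(z)|^{-2}\le\exp\Big(-\int_I\ln f\,dP_z\Big). \tag{27}$$

The choice $P_z(I)=1/2$ produces exactly the power of $\lambda$ required in Eq. (21).

For $f=e^{-t^2}/\sqrt\pi$, take $I=(x-y,x+y)$. Then

$$\int_It^2\,dP_z=\frac1\pi\int_{-\pi/4}^{\pi/4}(x+y\tan\varphi)^2d\varphi=\frac{x^2}2+\Big(\frac2\pi-\frac12\Big)y^2 .$$

Since $|f(z)|\propto e^{y^2-x^2}$ and $\frac12+\frac2\pi=\frac2\kappa$, it follows that

$$\lambda^{-1/2}\big|f_\lambda(z)e^{i\omega z}\big|\le C\exp\Big(-\frac{x^2}2+\frac2\kappa\,y^2-\omega y\Big). \tag{28}$$

Move the contour in Eq. (10) to the line $y=\kappa\omega/4$. This gives $\lambda^{-1/2}|F_\lambda(\omega)|\le Ce^{-\kappa\omega^2/8}$, and hence $\Sigma(m)\le Cm^de^{-\kappa m^2}$. Lemma 3 converts this into a bound on $B$.

In Appendix C we construct a single mode for which Eq. (19) has the same exponent. Thus, for large $m$,

$$C^{-1}m^{-2}e^{-\kappa m^2}\le Q(m)\le B(m)\le C\,m^pe^{-\kappa m^2}, \tag{29}$$

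which proves Eq. (3).

With $g=\sqrt f$, Eq. (2) decays as $e^{-m^2}$, up to a power of $m$. We also show in Appendix C that, for large $m$, every decomposition $f=\sum_jg_j^2$ leads through Eq. (2) to a bound of magnitude at least $e^{-1.26\,m^2}$. This holds even if the decomposition depends on $m$.

### 3.3 Compactly Supported Functions

Let $\beta,\tau>0$, and take

$$f(t)\propto\exp\big[-t^{-\beta}-(\tau-t)^{-\beta}\big]\quad(0<t<\tau), \tag{30}$$

with $f=0$ elsewhere. For $0<\theta<\min(\pi/2,\pi/2\beta)$, define

$$q(\theta)=\cos\beta\theta-J(\theta),\qquad J(\theta)=\frac1\pi\int_0^{\pi/2}(\cos\theta+\sin\theta\tan\varphi)^{-\beta}d\varphi . \tag{31}$$

Note that $\int_x^\infty t^{-\beta}dP_z=r^{-\beta}J(\theta)$ for $z=re^{i\theta}$. Put

$$\alpha=\frac\beta{1+\beta},\qquad A_\beta=\max_\theta\,q(\theta)\sin^\beta\theta,\qquad\Gamma_\beta=(1+\beta)\,\beta^{-\alpha}A_\beta^{1-\alpha}. \tag{32}$$

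The maximum is positive and is attained at an interior point $\theta_*$. Indeed, $q\to1/2$ as $\theta\to0$. At the other end of the range, $q$ is negative if $\beta\ge1$, and $q'\to-\infty$ if $\beta<1$. Minimizing over $r$ shows that

$$\min_{r>0}\big[q(\theta_*)r^{-\beta}+\omega r\sin\theta_*\big]=\Gamma_\beta\,\omega^\alpha . \tag{33}$$

Deform the contour in Eq. (10) into the polygonal path with vertices

$$0,\qquad r_0e^{i\theta_*},\qquad\tau-r_0e^{-i\theta_*},\qquad\tau, \tag{34}$$

where $r_0$ is small. This is allowed because $\beta\theta_*<\pi/2$, so that $f$ is bounded and analytic between this path and the real axis.

On the first segment, use Eq. (27) with $I=(x',\tau/2)$, where $x'=x-y^2/(\tau/2-x)$. The interval $(x',x)$ has Poisson measure $O(r)$. Hence

$$-\int_I\ln f\,dP_z\le C+r^{-\beta}\big[J(\theta_*)+Cr\big],$$

and

$$\lambda^{-1/2}|f_\lambda(z)e^{i\omega z}|\le C\exp\big\{-[q(\theta_*)-Cr_0]\,r^{-\beta}-\omega r\sin\theta_*\big\}.$$

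The third segment is treated in the same way, by reflection.

The horizontal segment lies inside the half-disc over a fixed compact subinterval of $(0,\tau)$. We may choose $I$ within this subinterval, so the right-hand side of Eq. (27) is bounded. This segment contributes $O(e^{-\omega r_0\sin\theta_*})$.

Since $r_0$ is arbitrarily small, Eq. (33) gives

$$\sup_\lambda\lambda^{-1/2}|F_\lambda(\omega)|\le\exp\big[-(\Gamma_\beta-o(1))\,\omega^\alpha\big].$$

Lemma 3 and the matching lower bound in Appendix C now yield

$$\ln Q(m)\sim\ln B(m)\sim-2\,\Gamma_\beta\,(2m)^\alpha\qquad(m\to\infty). \tag{35}$$

For $\beta=1$, $q=\frac12\cos\theta-\frac1\pi\sin\theta\ln\tan\theta$. The maximum $A_1\approx0.273$ occurs at $\theta_*\approx0.64$, which gives the entry in the table.

The usual saddle-point evaluation of Eq. (2), with $g=\sqrt f$, gives Eq. (35) with $A_\beta^{1-\alpha}$ replaced by $\frac12\sin\theta_0$, where $\theta_0=\pi/[2(1+\beta)]$. Our exponent is strictly larger for every $\beta$. To see this, choose $\theta$ with $\sin\theta=\frac12\sin\theta_0$. Then $\theta<\theta_0/2$, $\theta<\pi/6$ and $\beta<\pi/4\theta$. Splitting the integral in Eq. (31) at $\pi/4$ gives

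$$4J\le(\cos\theta)^{-\beta}+(\cos\theta+\sin\theta)^{-\beta}.$$

At fixed $\theta$, the right-hand side is convex in $\beta$ and equals $2$ at $\beta=0$. Its value at $\beta=\pi/4\theta$ increases with $\theta$, because $\ln\cos\theta$ and $\ln(\cos\theta+\sin\theta)$ are concave and vanish at zero. At $\theta=\pi/6$ this value is less than $1.9$. Thus $J\le1/2$, and

$$q(\theta)>\cos\frac{\beta\theta_0}2-\frac12>\frac12\cos\beta\theta_0=\sin\theta .$$

It follows that $A_\beta^{1-\alpha}>\sin\theta=\frac12\sin\theta_0$.

## 4. The Proca and Electromagnetic Fields

The energy density of the Proca field in four dimensions is

$$T_{00}=\frac12:\!\big({\bf E}^2+{\bf B}^2+m^2A_0^2+m^2{\bf A}^2\big)\!:\,, \tag{36}$$

which has the form of Eq. (4). After summing over polarizations, the four terms have spectral weights $k/4\pi^2$ times $3\omega^2-k^2$, $2k^2$, $k^2$ and $3m^2+k^2$, respectively. These four factors add up to $6\omega^2$. Hence $\sigma$ is three times its scalar value, and

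$$\hat\rho\ge-3B(m). \tag{37}$$

For the proof of optimality, take $\Phi_1=B_x$, with $\sigma_1=k^3/6\pi^2$. By rotation and parity invariance, it has no vacuum correlation on the worldline with the other fields in Eq. (36). The arguments of Sec. 2.2 then apply unchanged, and Eqs. (24), (29) and (35) hold with $3B$ in place of $B$.

The derivation in Sec. 2.1 also applies to the electromagnetic field, where it gives $\hat\rho\ge-2B(0)$. We do not claim an improvement over Eq. (2) for massless fields.

## 5. Conclusions

We have derived a QI for massive scalar and vector fields whose decay with mass is optimal, in the sense of Eq. (24), for every regular sampling function. For each function in Sec. 3, the ratio of our bound to that of Fewster and Eveson tends to zero faster than any power of $mt_0$. No improvement of the numerical constant in Eq. (2) could have this effect. We have not determined the exact prefactors multiplying the exponentials.

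Ford and Roman [3] considered whether QI's could be evaded by using many fields. For independent fields the optimal bounds add, so our rates determine how fast the number of species may grow. Suppose that the number of fields with mass between $m$ and $m+1/t_0$ is $\exp[(\gamma+o(1))m^2]$. Then the Gaussian average of the total energy density is bounded below if $\gamma<\kappa t_0^2$, and unbounded below if $\gamma>\kappa t_0^2$. For a Hagedorn spectrum, growing as $e^{m/T_H}$, the corresponding critical width of the Lorentzian is $t_0=1/(4T_H)$. This is half the width required by Eq. (1) or (2).

## Appendix A

In this appendix we establish two lemmas concerning finitely many modes of a single field $\Phi=\Phi_i$. We write $a_j=a(u_j)$ and $b_j=b(u_j,u_j)$, so that $|b_j|\le a_j$. Terms with $a_j=0$ are omitted.

**Lemma 1.** *For every state there is an orthonormal family of modes for which Eq. (8) holds. Conversely, for any finite orthonormal family, the infimum of $\int f\langle:\!\Phi^2\!:\rangle dt$ over states of these modes is at most $-\frac12\sum_j|b_j|^2/a_j$.*

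Let $M$ be the real symmetric matrix of second moments of the quadratures of the excited modes, normalized so that $M=1$ in the vacuum. Then $\langle:\!\Phi(t)^2\!:\rangle=e(t)^T(M-1)e(t)$ for a real vector $e(t)$.

Williamson's theorem and the uncertainty relation give $M=XDX^T$, with $X$ symplectic and $D\ge1$ diagonal [17]. Replacing $M$ by $XX^T$ can therefore only lower the expectation value. By the Euler decomposition of symplectic matrices [17], $XX^T$ is the moment matrix of a product of single-mode squeezed vacuum states, in some orthonormal basis of modes.

In such a product state, with squeeze parameters $r_j$ and phases $\delta_j$,

$$\int f\langle:\!\Phi^2\!:\rangle dt=\sum_j\big[a_j(\cosh2r_j-1)-{\rm Re}(b_je^{i\delta_j})\sinh2r_j\big]. \tag{A1}$$

The infimum of the $j$th term is $\sqrt{a_j^2-|b_j|^2}-a_j$, which lies between $-|b_j|^2/a_j$ and $-|b_j|^2/2a_j$. Squeezed states are approximated, together with their second moments, by their finite-particle truncations. Both statements follow.

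For a positive definite Hermitian form $Y$ on a finite-dimensional space, let $\|b\|_Y^2=\sum_{ij}|b(e_i,e_j)|^2$, where the $e_i$ are $Y$-orthonormal. This Hilbert–Schmidt norm is independent of the basis, and decreases when $Y$ increases.

**Lemma 2.** *Let $a$ and $n$ be positive definite on a finite-dimensional space. There is an $n$-orthonormal basis $u_j$ such that, for all $s>0$,*

$$\sum_j\frac{|b_j|^2}{a_j}\ge2s\,\|b\|^2_{a+sn}. \tag{A2}$$

In Sec. 2.2, $a$ is positive definite because the mode functions are analytic.

Choose an $n$-orthonormal basis $e_i$ which diagonalizes $a$, with eigenvalues $x_i$. Put

$$Z=\sum_{ij}\frac{|b(e_i,e_j)|^2}{x_i+x_j},\qquad L_{ij}=\frac{b(e_i,e_j)^*}{x_i+x_j}.$$

The Takagi factorization [18] of the complex symmetric matrix $L$ gives $\sum_{ij}L_{ij}\,e_i\otimes e_j=\sum_jl_j\,u_j\otimes u_j$, with $l_j\ge0$ and the $u_j$ orthonormal for $n$. Evaluate $b$ on this tensor, and also compute its squared norm for $a\otimes n$. We find

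$$\sum_jl_jb_j=Z,\qquad\sum_jl_j^2a_j=\sum_{ij}x_i|L_{ij}|^2=\frac Z2 .$$

The Cauchy–Schwarz inequality gives $\sum_j|b_j|^2/a_j\ge2Z$. Finally, $(x_i+s)(x_j+s)\ge s(x_i+x_j)$ implies $Z\ge s\|b\|^2_{a+sn}$, which proves the lemma.

## Appendix B

In this appendix we prove the estimate used in Eq. (24).

**Lemma 3.** *Let $f$ be regular and $m\ge1$. If $\Sigma(m)\le Mx$, where $M\ge1$ and $x\ge0$, then*

$$B(m)\le C\,M\,x\,(1+|\ln x|)^p. \tag{B1}$$

We first bound the derivatives of $h_\lambda$. Let $\Lambda=1+\max(0,-\ln\lambda)$ and $\ell=\ln(1+f/\lambda)$. Since $f$ is bounded,

$$(1+|\ln f|)^p\Big(\frac f{f+\lambda}\Big)^{1/2}\le C\Lambda^p. \tag{B2}$$

This is immediate if $f\ge\lambda$ or $\lambda\ge1$. Otherwise it follows from $|\ln f|=|\ln\lambda|+\ln(\lambda/f)$.

The derivatives of $\ell$ are polynomials in the quantities $f^{(j)}/(f+\lambda)$. By Eqs. (23) and (B2), $\ell$ and its first four derivatives are bounded by $C\Lambda^p$.

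On the real axis, $2\ln h_\lambda=\ell+iH\ell$, where $H$ is the Hilbert transform. Split its kernel with a smooth, even cutoff at $|t|\sim1$, and integrate by parts in the outer piece. For $j\ge1$ this gives

$$\sup|(H\ell)^{(j)}|\le C\big(\sup|\ell^{(j+1)}|+\sup|\ell|\big).$$

Hence

$$|(\ln h_\lambda)^{(j)}|\le C\Lambda^p,\qquad j=1,2,3. \tag{B3}$$

Next we remove $E_\lambda$ from the bound. At fixed $\nu$, Eq. (15) says that

$$\int_m^\infty K_\lambda(\nu,\omega)e^{-i\omega t}d\omega=\frac1{h_\lambda^*(t)}\int_m^\infty F_\lambda(\nu+\omega)e^{-i\omega t}d\omega .$$

Multiplication by $1/h_\lambda^*$ is a contraction on $L^2$. By Eq. (B3), it has norm at most $C\Lambda^p$ on the Sobolev space of order two, and hence, by interpolation, on that of order $(d-1)/2$. Since $\omega\ge m\ge1$,

$$\int_m^\infty\omega^{d-1}|K_\lambda(\nu,\omega)|^2d\omega\le C\Lambda^p\int_m^\infty\omega^{d-1}|F_\lambda(\nu+\omega)|^2d\omega . \tag{B4}$$

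In four dimensions this suffices, because $\sigma\le C\omega^3$.

In two dimensions, $2\pi\sigma=k+m^2/k$, and the second term needs separate treatment. The values of $K_\lambda(\nu,\cdot)$ on any interval $[m,\Omega]$ depend only on those of $F_\lambda(\nu+\cdot)$ on the same interval. The contraction property therefore holds on each such interval. By superposition it holds for every decreasing weight, including $m^2/k$. Note also that $\int_m^\Omega(m^2/k)\,d\omega\le\Omega^2$.

Integrating over $\nu$, we obtain in either dimension

$$B(m)\le C\int_0^\infty\frac{d\lambda}{\lambda^2}\Lambda^p\int_{2m}^\infty\omega^d|F_\lambda|^2d\omega\le C\int_0^\infty\frac{d\lambda}\lambda\Lambda^p\sum_{j=0}^\infty(2^jm)^dS(\lambda,2^jm). \tag{B5}$$

Each term in the sum is at most $Mx$. We need a second estimate to cut off the sum and the integral. Equations (23) and (B3) give

$$|f_\lambda'''|\le C\Lambda^p\,(1+|\ln f|)^p\,\frac{\lambda f}{f+\lambda}.$$

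For $\lambda\ge1$ this is at most $C\sqrt f$. For $\lambda\le1$, Eq. (B2) shows that its square is at most $C\Lambda^p\lambda^2(f/\lambda)^{1-2\epsilon}$. Thus $\lambda^{-1}\|f_\lambda'''\|^2\le Ce^{-\epsilon|\ln\lambda|}$, and Parseval's theorem gives

$$\mu^dS(\lambda,\mu)\le C\mu^{-2}e^{-\epsilon|\ln\lambda|}\qquad(\mu\ge1).$$

With $\xi=\ln\lambda$, Eq. (B5) now implies

$$B(m)\le CM\int_{-\infty}^\infty d\xi\,(1+|\xi|)^p\sum_{j=0}^\infty\min\big(x,\,4^{-j}e^{-\epsilon|\xi|}\big).$$

If $x=0$ this vanishes. Otherwise, use the first entry of the minimum where $j+|\xi|\le C(1+|\ln x|)$, and the second elsewhere. For $C$ large enough, the second region contributes $O(x)$. This proves Eq. (B1).

## Appendix C

In this appendix we prove the lower bounds quoted in Secs. 3.2 and 3.3.

We use Laplace's method [19] in the following form. Let $\chi$ be analytic along a straight contour, with $\chi'(\zeta_0)=0$ at an interior point. Suppose that ${\rm Re}\,\chi$ has a nondegenerate maximum on the contour at $\zeta_0$, and is bounded away from this maximum outside each neighborhood of $\zeta_0$. Let the amplitudes ${\cal A}_N$ be dominated by an integrable function, and converge locally uniformly to a continuous function which is nonzero at $\zeta_0$. Then $|\int{\cal A}_Ne^{N\chi}d\zeta|$ is asymptotic to a positive multiple of $N^{-1/2}e^{N{\rm Re}\chi(\zeta_0)}$ as $N\to\infty$.

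**The trial mode.** Put $\mu=m+1/m$, so that $\sigma_1(\mu)\ge1/C$. Write $t=D\zeta$ and $\zeta=\xi+i\eta$, with the following choices.

| | $D$ | $N$ | $V(\zeta)$ | $I(\zeta)$ |
|---|---|---|---|---|
| Gaussian | $2\mu$ | $4\mu^2$ | $\zeta^2$ | $(\xi-\eta,\xi+\eta)$ |
| Eq. (30) | $(2\mu)^{\alpha-1}$ | $(2\mu)^\alpha$ | $\zeta^{-\beta}$ | $(\xi,\infty)$ |

In the second case we set $V=+\infty$ on the negative real axis. In both cases $e^{2i\mu t}=e^{iN\zeta}$, $f\le Ce^{-NV}$ on the real axis, and $P_\zeta(I(\zeta))=1/2$. Define

$$U(\zeta)=\int_{I(\zeta)}V\,dP_\zeta,\qquad\Psi(\zeta)=-{\rm Re}\,V(\zeta)-\eta+U(\zeta). \tag{C1}$$

For the Gaussian, $\Psi=-\xi^2/2+2\eta^2/\kappa-\eta$. It has a critical point at $\zeta_0=i\kappa/4$, with value $\Psi_0=-\kappa/8$. We take the horizontal line through $\zeta_0$ as the contour.

For Eq. (30), $\Psi=-q(\theta)r^{-\beta}-r\sin\theta$ at $\zeta=re^{i\theta}$. We take the ray $\theta=\theta_*$ as the contour, and let $\zeta_0$ be the point on it where $\Psi$ is largest. Then $\Psi_0=-\Gamma_\beta$. Because $q\sin^\beta\theta$ is stationary at $\theta_*$, the point $\zeta_0$ is again a critical point of $\Psi$.

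In both cases, $\zeta_0$ is the unique maximum of $\Psi$ on the contour, and it is nondegenerate.

Choose $V_0$ so that $I(\zeta_0)=\{V<V_0\}$. Let $W$ be analytic in the upper half-plane, with real part equal to the Poisson integral of $\min(V,V_0)$. Then

$${\rm Re}\,W(\zeta)\le U(\zeta)+V_0/2, \tag{C2}$$

with equality at $\zeta_0$. Hence $\chi=-V+i\zeta+W-V_0/2$ satisfies ${\rm Re}\,\chi\le\Psi$, with equality at $\zeta_0$. The gradients of the two sides agree there, so $\chi'(\zeta_0)=0$. The same inequality shows that $\chi$ meets the other conditions of Laplace's method.

Now take

$$u(t)=\frac{e^{i\mu t}\,e^{NW(\zeta)/2}}{\zeta+i}\in{\cal H}_\mu . \tag{C3}$$

On the real axis ${\rm Re}\,W=\min(V,V_0)$. It follows that $a(u)\le CD$ and $\|u\|^2\le\pi De^{NV_0}$. Also

$$b(u,u)=De^{NV_0/2}\int{\cal A}_N\,e^{N\chi}d\zeta,\qquad{\cal A}_N=\frac{f(D\zeta)e^{NV(\zeta)}}{(\zeta+i)^2}, \tag{C4}$$

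where the integral is over the support of $f(D\zeta)$.

For the Gaussian, we move this integral to the horizontal contour and apply Laplace's method.

For Eq. (30), we use the path in Eq. (34) and apply Laplace's method on its first segment. On the other two segments $NU\le\frac12({\rm Re}\,t)^{-\beta}$ is bounded. By Eq. (C2), the integrand there is at most $C|f(t)e^{2i\mu t}|$. The horizontal segment is thus exponentially small in $\mu$. On the last segment the exponent is given by Eq. (33) with $q(\theta_*)$ replaced by the strictly larger number $\cos\beta\theta_*$. Both contributions are negligible.

In each case we obtain $|b(u,u)|\ge C^{-1}DN^{-1/2}e^{N(\Psi_0+V_0/2)}$. Equation (19) then gives

$$Q(m)\ge C^{-1}N^{-1}e^{2N\Psi_0}. \tag{C5}$$

This is the lower bound in Eqs. (29) and (35).

**Sums of squares in Eq. (2).** Let $f$ be the Gaussian, and suppose that $f=g\cdot g$ for a real vector-valued function $g$. Now take $\mu=m+1$, with $D=2\mu$ and $N=4\mu^2$ as before. Split $g=g_<+g_>$ into its parts with frequencies inside and outside $[-\mu,\mu]$. The bound obtained by summing Eq. (2) over the components has magnitude at least $\|g_>\|^2/C$.

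Define $W$ as above, but with $\sqrt{V_0}=\pi/5.6$. Put $X=e^{N(W-V_0)/2}/(\zeta+i)$. Then $|X|\le1$ and $\int f|X|^2dt\le CDe^{-NV_0}$.

The components of $e^{i\mu t}g_<$ and of $Xe^{i\mu t}g_<$ have only positive frequencies, so $\int g_<\cdot g_<\,e^{2i\mu t}X\,dt=0$. Since $f-g_<\cdot g_<=2g\cdot g_>-g_>\cdot g_>$, we have

$$\Big|\int fe^{2i\mu t}X\,dt\Big|\le CD^{1/2}e^{-NV_0/2}\|g_>\|+\|g_>\|^2 . \tag{C6}$$

The integral on the left has the phase function $\chi_1=-\zeta^2+i\zeta+(W-V_0)/2$. At $\eta=\sqrt{V_0}\cot\theta$, evaluation of the Poisson integral gives

$${\rm Re}\,\chi_1(i\eta)+V_0=\eta\left[\frac{\sqrt{V_0}}\pi\Big(1+\frac{2\pi-2\theta}{\sin2\theta}\Big)-1\right]\ge0 .$$

Here we have used $\sin x/x\ge-1/4.6$, with $x=2\pi-2\theta$.

The function ${\rm Re}\,\chi_1(i\eta)$ has slope $2\sqrt{V_0}/\pi-1<0$ at $\eta=0$, and grows without bound. It therefore has a minimum at some $\eta_1>0$. Since ${\rm Re}\,\chi_1$ is even in $\xi$, we have $\chi_1'(i\eta_1)=0$.

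The second derivative of $\min(\xi^2,V_0)$ is at most $2$, as a distribution. Hence $\partial_\xi^2\,{\rm Re}\,\chi_1\le-1$, and Laplace's method applies on the line $\eta=\eta_1$. The left-hand side of Eq. (C6) is thus at least $C^{-1}DN^{-1/2}e^{-NV_0}$. We conclude that

$$\|g_>\|^2\ge C^{-1}\mu^{-p}e^{-4V_0\mu^2}, \tag{C7}$$

uniformly in $g$. Since $4V_0<1.26$, this is the statement made in Sec. 3.2.
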